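\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MMS}{\operatorname{MMS}}
\setlist[enumerate]{itemsep=.2em,topsep=.4em,label=(\alph*)}

\title{EFX and Ordinal MMS Allocation for Goods\\ with Sublinear Slack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
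We study allocations of indivisible goods among $n$ agents with additive valuations that satisfy an envy-based and a share-based guarantee at once.
Our main result is that every instance admits a partial EFX allocation, and hence a complete EF1 allocation, that gives every agent her $1$-out-of-$d$ maximin share (MMS) for $d=(1+o(1))n$.
The best previous bound for EF1 was $d\approx1.618n$, and the leading constant $1$ is optimal.
The same framework yields a lottery that assigns each good to each agent with probability $1/n$ and meets this share in every outcome.
Thus $1$-out-of-$(1+o(1))n$ MMS is also compatible with ex-ante envy-freeness and truthfulness in expectation.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\clearpage

\section{Introduction}

We consider the fair division of a set $M$ of $m$ indivisible goods among a set $N$ of $n$ agents with additive valuations.
Fairness is usually measured in one of two ways.
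Envy-based notions compare an agent's bundle with the other bundles: an allocation is \emph{EF1} if all envy toward a bundle disappears after removing some good from it, and \emph{EFX} if removing any good suffices.
Share-based notions compare her bundle with a threshold.
Her \emph{$1$-out-of-$d$ maximin share} (MMS) is the value she can secure by splitting the goods into $d$ bundles and keeping the worst one.
Budish~\cite{Bud11} proposed EF1 and $1$-out-of-$(n+1)$ MMS as a pair, and achieved both when the supply of goods may be exceeded.

When the supply must be respected, each kind of guarantee is known separately.
Complete EF1 allocations always exist~\cite{LMMS04}, as do EFX allocations with fewer than $n$ unallocated goods~\cite{CKMS21}.
For shares, $d=n$ is impossible for every $n\ge3$~\cite{KPW18}.
The sufficient value of $d$ was reduced from $2n-2$~\cite{AS22} to $\lfloor3n/2\rfloor$~\cite{HSS22} and then to $4\lceil n/3\rceil$~\cite{AGST24}.
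Recently, Ezra and Garbuz~\cite{EG26} made the \emph{slack} $d-n$ sublinear, and Feige and Grinberg~\cite{FG26} reduced it to $O(\log^2n)$.

Both sublinear bounds use the reduction to identically ordered (IDO) instances, in which all agents rank the goods in the same way.
This reduction does not preserve envy guarantees, and the known simultaneous bounds are much weaker.
Akrami and Reichert~\cite{AR26} obtain EF1 with $d=4\lceil n/3\rceil$ for IDO instances.
They also obtain partial EFX with $d=\lceil3n/2\rceil$ when the agents agree on the set of the $n$ best goods.
For general additive valuations, every complete EF1 allocation meets $d=2n-1$, and Hosseini and Pathak~\cite{HP26} construct one with $d=\lfloor\varphi n\rfloor$, where $\varphi=(1+\sqrt5)/2$.

These results leave open the smallest constant $c$ for which EF1, or EFX, is compatible with $1$-out-of-$(c+o(1))n$ MMS.
In this paper, we show that $c=1$ for both notions.

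\subsection{Our Results}

Our main result holds for arbitrary additive valuations and any number of goods.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $n_0$ such that every instance with $n\ge n_0$ agents admits
\begin{enumerate}
\item an EFX allocation with fewer than $n$ unallocated goods, whose union no agent envies, and
\item a complete EF1 allocation,
\end{enumerate}
each of which is $1$-out-of-$\lceil(1+\eps)n\rceil$ MMS.
\end{theorem}

Equivalently, slack $o(n)$ suffices.
The proof adapts the framework that Lin, Wu, and Zhou~\cite{LWZ26} developed for MMS lotteries of chores.
We make it work without a common order of the items, which also lets us control the probability of each individual good.
Each guarantee below is achieved with $d=(1+o(1))n$ for all additive instances.
\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}p{.30\textwidth}p{.64\textwidth}@{}}
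\toprule
Further guarantee & Closest previous result\\
\midrule
Complete EF1 & $d=\lfloor\varphi n\rfloor$~\cite{HP26}; $d=4\lceil n/3\rceil$ for IDO instances~\cite{AR26}\\
Partial EFX & $d=\lceil3n/2\rceil$ if the $n$ best goods are common~\cite{AR26}\\
Equal marginals ex ante & $d=(1+o(1))n$ with ex-ante proportionality~\cite{EG26}\\
\bottomrule
\end{tabular}
\end{center}
\begin{itemize}
\item For EF1 and EFX, the leading constant is optimal, since $d=n$ fails even without an envy requirement.
\item For lotteries, Theorem~\ref{thm:lottery} strengthens the ex-ante guarantee of~\cite{EG26} to equal marginals, at the cost of a weaker lower-order term. This gives an ex-ante envy-free mechanism that is truthful in expectation. A variant gives exact MMS to all but $o(n)$ agents in every outcome.
\end{itemize}
Our results are existential and asymptotic.
The threshold $n_0$ is very large, so we do not improve the known bounds for small $n$, and we do not determine the order of the optimal slack.

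\subsection{A Technical Overview}

Call a bundle \emph{acceptable} to an agent if it meets her $1$-out-of-$d$ MMS.
The key idea of~\cite{LWZ26} is to group items of consecutive ranks into blocks, so that a bundle stays acceptable whichever items are drawn from its blocks.
Each agent then has a lottery over bundles that uses the items evenly.
These lotteries are coordinated and rounded, and a small reserve absorbs the errors.

We use a further property of blocks: drawing from them at random makes every \emph{pair} of items unlikely to appear together.
This remains true when each agent forms blocks in her own order.
To exploit it, we need bundles of bounded size, so we first merge the goods at random into $O(n)$ \emph{cells} and form blocks of cells.

To control envy, we coordinate the agents through a market with nearly equal random budgets, following Budish~\cite{Bud11} and Nguyen, Teytelboym, and Vardi~\cite{NTV25}.
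Such a market clears only in expectation, which is not enough.
For example, suppose that one agent demands $\{a,b\}$ or $\{c,d\}$ and another demands $\{a,c\}$ or $\{b,d\}$, each with probability $1/2$.
Every item is demanded once on average, yet only one agent can be served.
Our main new step is to \emph{price pairs of cells} as well, giving each pair a vanishing capacity.
The block lotteries use so little of each pair that every agent can still afford many acceptable bundles.
At the same time, the pair capacities allow us to serve almost all demands, using repeated halving and a hypergraph matching theorem.

Finally, each unserved agent takes her favorite among the affordable bundles in a reserve and the proper subsets of the assigned bundles.
The second choice displaces another agent and may start a long chain.
However, each chain draws on the reserve only once, so a small reserve suffices.

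\subsection{Other Related Work}

\paragraph{Multiplicative MMS with envy guarantees.}
Akrami and Rathi~\cite{AR25} combine $2/3$-MMS with partial EFX or complete EF1, and Feige~\cite{Fei25} extends this through the residual maximin share.
Multiplicative and ordinal guarantees are incomparable.
Letting an agent claim a subset of an envied bundle, as our last step does, is a standard device in this literature~\cite{CKMS21,AR25}.

\paragraph{Truthful lotteries.}
Babaioff, Feige, and Manaker Morag~\cite{BFM26} give a truthful-in-expectation mechanism with ex-post $\Omega(1/\log n)$-MMS, and Ma, Tao, and Wang~\cite{MTW26} achieve a constant fraction.
The observation that equal marginals imply truthfulness in expectation is well known; see, e.g.,~\cite{MT10}.

\paragraph{Rounding.}
Shifting items between consecutive blocks goes back to linear grouping in bin packing~\cite{FL81} and also appears in~\cite{EG26}.
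Halving along alternating paths is classical and is used in~\cite{LWZ26}.
Cutting the paths to make it local is known from distributed matching algorithms~\cite{Fis20}.
Our rounding lemma combines a graph matching with a hypergraph of small codegrees, in the spirit of Kahn and Kayll~\cite{KK97}.

\section{Preliminaries}

Each agent $i\in N$ has a nonnegative additive valuation $v_i$ on $M$.
An allocation $\bX=(X_1,\ldots,X_n)$ consists of pairwise disjoint bundles $X_i\subseteq M$, and it is \emph{complete} if they cover $M$.
With $\Pi(M,d)$ denoting the partitions of $M$ into $d$ possibly empty bundles, let
\[
\MMS_i^d(M)=\max_{(P_1,\ldots,P_d)\in\Pi(M,d)}\ \min_{1\le t\le d}v_i(P_t).
\]
This value is nonincreasing in $d$.
An allocation is $1$-out-of-$d$ MMS if $v_i(X_i)\ge\MMS_i^d(M)$ for all $i$.

\begin{definition}[EFX and EF1]
An allocation is \emph{EFX} if $v_i(X_i)\ge v_i(X_j\setminus\{g\})$ for all $i,j\in N$ and all $g\in X_j$.
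It is \emph{EF1} if, for all $i,j\in N$ with $X_j\ne\varnothing$, this inequality holds for some $g\in X_j$.
\end{definition}

By the following known facts, it suffices to find any EFX allocation that meets the shares.
Part~(a) is obtained by starting the algorithm of~\cite{CKMS21} from $\bX$, and part~(b) is envy-cycle elimination~\cite{LMMS04}.

\begin{lemma}[Completion]\label{lem:completion}
Every EFX allocation $\bX$ can be transformed, without decreasing any agent's value, into (a) an EFX allocation with fewer than $n$ unallocated goods, whose union no agent envies, and into (b) a complete EF1 allocation.
\end{lemma}

We also use the theorem of Pippenger and Spencer~\cite{PS89} in the form given by Kahn~\cite{Kah96}; see also~\cite[Theorem~2.4]{KKKMO21}.
A matching in a hypergraph is a set of pairwise disjoint edges.

\begin{theorem}[\cite{PS89,Kah96}]\label{thm:kahn}
For every integer $s$ and every $\xi>0$ there is $\eta>0$ such that the following holds for all sufficiently large $D$.
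Suppose that every edge of a hypergraph has at most $s$ vertices, every vertex lies in at most $D$ edges, and every two distinct vertices lie together in at most $\eta D$ edges.
Then the edges can be partitioned into at most $(1+\xi)D$ matchings.
\end{theorem}

\begin{lemma}\label{lem:nibble}
For every integer $k$ and every $\alpha\in(0,1)$ there is $\eta>0$ with the following property.
Consider a finite hypergraph with nonempty, possibly repeated, edges of size at most $k+1$ and weights $z_e\ge0$.
Suppose that the total weight is at most $1$ on every vertex and at most $\eta$ on every pair of distinct vertices.
Then some random matching contains each edge $e$ with probability between $(1-\alpha)z_e$ and $z_e$.
\end{lemma}
\begin{proof}
Take $\eta$ from Theorem~\ref{thm:kahn} with $s=k+2$ and $\xi=\alpha/2$.
For a large integer $D$, make $\lfloor Dz_e\rfloor$ copies of each edge $e$ and add a private vertex to each copy.
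Partition the copies into $\lfloor(1+\alpha/2)D\rfloor$ possibly empty matchings and choose one uniformly.
It contains a copy of $e$ with probability $\lfloor Dz_e\rfloor/\lfloor(1+\alpha/2)D\rfloor$, which lies in the stated range when $D$ is large enough.
\end{proof}

\section{EFX Allocations with Sublinear Slack}\label{sec:main}

We may assume that $\eps\le1$.
Set $d=\lceil(1+\eps)n\rceil$ and $\delta=\eps/8$.
Fix an integer $K\ge4/\delta$ with $\delta K/2\ge3+3\ln K$, and set
\[
k=K^4,\qquad
\rho=\frac{\delta}{8k}\Bigl(\frac\delta2\Bigr)^k,\qquad
q=\lfloor\sqrt n\rfloor,\qquad
\sigma=\frac kq.
\]
Thus $\delta,K,k,\rho$ depend only on $\eps$, while $\sigma=o(1)$.
Throughout, $n$ is sufficiently large, and asymptotic estimates are uniform over all instances with $n$ agents.
A bundle $S$ is \emph{acceptable} to agent $i$ if $v_i(S)\ge\MMS_i^d(M)$.

The construction has three steps, after which Section~\ref{sec:final} serves the few remaining agents.
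\begin{itemize}
\item First, we merge the goods into cells and give each agent a lottery over acceptable bundles that spreads evenly over cells and pairs of cells.
\item Second, we use prices to obtain new lotteries whose bundles also satisfy the EFX inequalities.
\item Third, we round these lotteries into disjoint bundles for almost all agents, leaving a reserve that is useful to every agent.
\end{itemize}

\subsection{Lottery of Acceptable Bundles}

We partition $M$ into a set $\cC$ of labeled, possibly empty, \emph{cells}.
A \emph{configuration} is a set $A$ of at most $k$ cells.
We write $M(A)$ for the union of its cells and call $A$ acceptable if $M(A)$ is acceptable.

\begin{lemma}\label{lem:cells}
There is a partition of $M$ into $K^3d$ cells under which every agent has a list of at least $(1-\delta-3/K)d-1$ pairwise disjoint acceptable configurations.
\end{lemma}

A random partition works: few of an agent's best goods share a cell, and the cells containing none of them can replace the small goods in her MMS partition.
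The proof is in Appendix~\ref{app:cells}.

We fix such a partition.
Let $\cT$ be the family of sets of one or two cells, and give each $T\in\cT$ the \emph{capacity}
\[
b_T=\begin{cases}1-\delta&\text{if }|T|=1,\\ (1-\delta)\sigma&\text{if }|T|=2.\end{cases}
\]

\begin{lemma}\label{lem:lottery}
Every agent $i$ has a distribution $D_i$ over acceptable configurations such that
\begin{equation}\label{eq:spread}
\Pr_{A\sim D_i}[T\subseteq A]\le\frac{(1-\delta)\,b_T}{n}\qquad\forall T\in\cT.
\end{equation}
\end{lemma}
\begin{proof}
Sort the cells in nonincreasing order of value to $i$, and cut this order into blocks $B_1,B_2,\ldots$ of size $q$, the last possibly smaller.
From the list in Lemma~\ref{lem:cells}, drop the at most $q$ configurations that meet $B_1$.
Since $3/K\le3\delta/4$ and $q=o(n)$, the number $L$ of remaining configurations satisfies
\[
L\ge(1-2\delta)d\ge\frac{n}{(1-\delta)^2},
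\]
where the last inequality follows from $(1-4\delta)(1+\eps)\ge1$.

Independently for each $j\ge2$, choose a uniformly random injection from $B_j$ to $B_{j-1}$, and let $\phi$ be the union of these maps.
Let $D_i$ be the distribution of $\phi(A)$ for a uniformly chosen remaining configuration $A$.
Each cell is replaced by a distinct cell of at least the same value, so $\phi(A)$ is acceptable.

For a fixed $A$ and a cell $c\in B_{j-1}$, we have $\Pr[c\in\phi(A)]=|A\cap B_j|/q$.
These probabilities sum to at most $1$ over the $L$ disjoint configurations, and cells of the last block are never used.
Hence every cell has probability at most $1/L$ under $D_i$.
Given $A$ and the event $c\in\phi(A)$, another cell $c'\in B_{j'-1}$ lies in $\phi(A)$ with probability $|A\cap B_{j'}|/q$ if $j'\ne j$, and $(|A\cap B_j|-1)/(q-1)$ if $j'=j$.
Both are at most $k/q=\sigma$, so every pair has probability at most $\sigma/L$.
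\end{proof}

\subsection{Coordinating the Lotteries by Prices}

The distributions $D_i$ ignore envy.
We replace them by market demands, and use $D_i$ to certify that agent $i$ can afford acceptable bundles.

For a bundle $S\subseteq M$, let $C(S)$ be the set of cells it meets, and call $S$ \emph{small} if $|C(S)|\le k$.
A profile $(Q_i)_{i\in N}$ of distributions over configurations is \emph{balanced} if
\[
\sum_{i\in N}\Pr_{A\sim Q_i}[T\subseteq A]\le b_T\qquad\forall T\in\cT.
\]

\begin{lemma}\label{lem:prices}
There are a family $\cF$ of small bundles, closed under taking subsets, and random bundles $S_i\in\cF$ for $i\in N$, such that:
\begin{enumerate}
\item The distributions of $C(S_1),\ldots,C(S_n)$ form a balanced profile.
\item For every agent $i$, we have $\Pr_{A\sim D_i}[M(A)\in\cF]\ge\delta/2$.
\item Every realization of $S_i$ is acceptable to $i$ and satisfies $v_i(S_i)\ge v_i(S\setminus\{g\})$ for all $S\in\cF$ and $g\in S$.
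\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta=\delta/(2m+2)$.
Given $p\in[0,2]^{\cT}$, define the price of a small bundle $S$ by
\[
p(S)=\beta|S|+\sum_{T\in\cT:\,T\subseteq C(S)}p_T.
\]
Each agent $i$ fixes a strict ranking of the small bundles that is consistent with $v_i$.
She draws a budget uniformly from $[1,1+\beta]$, and $S_i$ is her highest-ranked affordable small bundle.
It exists because $p(\varnothing)=0$.
Let $x_T(p)=\sum_i\Pr[T\subseteq C(S_i)]$.

An agent chooses $S$ exactly when her budget is at least $p(S)$ and below the price of every higher-ranked bundle.
The probability of this event is continuous in $p$, and so is $x_T(p)$.
By Brouwer's theorem, there is a price vector $p$ with
\[
p_T=\min\bigl\{2,\ \max\{0,\ p_T+x_T(p)-b_T\}\bigr\}\qquad\forall T\in\cT.
\]
If $p_T=2$, then $x_T(p)=0$ and the right-hand side is below $2$.
Hence $p_T<2$ for every $T$.
The equation now gives $x_T(p)\le b_T$, with equality whenever $p_T>0$.
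This proves~(a).
Since no agent spends more than $1+\beta$, it also gives
\[
\sum_{T}p_Tb_T=\sum_Tp_Tx_T(p)\le(1+\beta)n.
\]

Let $\cF$ consist of the small bundles of price at most $1+\beta$; it is closed under taking subsets.
As $C(M(A))\subseteq A$, inequality~\eqref{eq:spread} yields
\[
\E_{A\sim D_i}\bigl[p(M(A))\bigr]
\le\beta m+\frac{1-\delta}{n}\sum_Tp_Tb_T
\le\beta m+(1-\delta)(1+\beta)\le1-\frac\delta2.
\]
By Markov's inequality, $p(M(A))\le1$ with probability at least $\delta/2$, which proves~(b).
In particular, agent $i$ can afford an acceptable bundle at every budget, so $S_i$ is acceptable.
Finally, if $S\in\cF$ and $g\in S$, then $p(S\setminus\{g\})\le p(S)-\beta\le1$.
Thus $S\setminus\{g\}$ is affordable at every budget, which proves~(c).
\end{proof}

\paragraph{Summary.}
Any pairwise disjoint realizations of $S_1,\ldots,S_n$ would form an EFX allocation that is $1$-out-of-$d$ MMS.
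We next find such realizations for almost all agents.

\subsection{Rounding with a Reserve}

The following lemma selects disjoint configurations for a set $N'$ of agents, together with a set $R$ of \emph{reserved} cells.
It is important that $\rho$ does not depend on $\gamma$, so the number of unserved agents can be made much smaller than the reserve.

\begin{lemma}\label{lem:rounding}
Fix $\gamma\in(0,1)$, and let $n$ be sufficiently large in terms of $\eps$ and $\gamma$.
Let $(Q_i)_{i\in N}$ be a balanced profile.
For each agent $i$, let $\cG_i$ be a family of configurations with $\Pr_{A\sim D_i}[A\in\cG_i]\ge\delta/2$.
Then there is a lottery over sets $N'\subseteq N$, configurations $(A_i)_{i\in N'}$, and sets $R\subseteq\cC$ such that:
\begin{enumerate}
\item In every outcome, $|N\setminus N'|\le\gamma n$, and $R$ and the sets $A_i$ are pairwise disjoint.
\item In every outcome, for every $i\in N$ and every set $Y$ of fewer than $\rho n$ cells, some member of $\cG_i$ is contained in $R\setminus Y$.
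\item For all $i$ and $A$, we have $\Pr[i\in N'\text{ and }A_i=A]\le(1+\gamma)\,Q_i(A)$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:nibble} does not apply directly, because an agent may use a single cell with large probability.
However, the pair capacities ensure that her configurations rarely contain two such cells.
We therefore assign these cells first through a bipartite matching, and apply Lemma~\ref{lem:nibble} to the rest.
The full proof is in Appendix~\ref{app:rounding}.

\subsection{The Final Analysis}\label{sec:final}

Take $\cF$ and $(S_i)$ from Lemma~\ref{lem:prices}.
Let $Q_i$ be the distribution of $C(S_i)$, and let $\cG_i$ consist of the configurations $A$ that are acceptable to $i$ and have $M(A)\in\cF$.
Apply Lemma~\ref{lem:rounding} with $\gamma=\rho/k$, and fix an outcome in the support.
For each $i\in N'$, part~(c) gives $Q_i(A_i)>0$, so we can give her a realization $X_i$ of $S_i$ with $C(X_i)=A_i$.
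We call these agents \emph{served} and the others \emph{waiting}.
Algorithm~\ref{alg:serve} completes the construction.

\begin{algorithm}[htbp]
\caption{Serving the waiting agents}\label{alg:serve}
\begin{algorithmic}[1]
\State Let the pool $P$ be the set of goods in the cells of $R$.
\While{some agent $i$ is waiting}
\State Her \emph{options} are the members of $\cF$ contained in $P$ and the proper subsets of served agents' bundles. Let $S$ be an option maximizing $v_i$.
\If{$S\subseteq P$}
\State Set $P\gets P\setminus S$. \Comment{pool step}
\Else
\State Let $j$ be the served agent with $S\subsetneq X_j$. \Comment{trimming step}
\State Discard $X_j\setminus S$ and make $j$ waiting.
\EndIf
\State Set $X_i\gets S$ and make $i$ served.
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The served agents' bundles always belong to $\cF$, and they are disjoint from each other and from $P$.
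A pool step reduces the number of waiting agents by one.
A trimming step preserves this number and reduces the total size of the served agents' bundles.
Hence the algorithm terminates, after exactly $|N\setminus N'|\le\gamma n$ pool steps.

We next show that every chosen bundle is acceptable.
Whenever an agent $i$ is waiting, fewer than $\gamma n$ pool steps have occurred.
Members of $\cF$ are small, so these steps removed goods from fewer than $k\gamma n=\rho n$ cells.
By Lemma~\ref{lem:rounding}(b), some $A\in\cG_i$ has $M(A)\subseteq P$.
This is an acceptable option for $i$, so her choice is acceptable.
The initial bundles are acceptable by Lemma~\ref{lem:prices}(c).

It remains to verify EFX.
Call a member of $\cF$ \emph{alive} if it is contained in $P$ or in a served agent's bundle.
Discarded goods never return to $P$, so the family of alive bundles only shrinks.
We claim that every served agent $i$ satisfies
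\[
v_i(X_i)\ge v_i(S\setminus\{g\})\qquad\text{for every alive }S\text{ and every }g\in S.
\]
For the initial bundles, this is Lemma~\ref{lem:prices}(c).
When an agent chooses a new bundle, every such $S\setminus\{g\}$ is one of her options, so the claim holds at that moment.
It persists while she keeps the bundle, because no new bundle becomes alive.
At termination every $X_j$ is alive, so $\bX$ is EFX and $1$-out-of-$d$ MMS.
Lemma~\ref{lem:completion} gives both parts of the theorem.
\end{proof}

\section{Ex-Ante Envy-Freeness and Ex-Post Ordinal MMS}

A lottery over complete allocations is \emph{equal-marginal} if $\Pr[g\in X_i]=1/n$ for all $i\in N$ and $g\in M$.
Agent $i$ then values every agent's bundle at $v_i(M)/n$ in expectation, so the lottery is ex-ante envy-free.
A mechanism that always outputs such a lottery is truthful in expectation, since no report changes anyone's expected value.
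The main lottery of~\cite{LWZ26} is equal-marginal on IDO instances, but the IDO reduction need not preserve this property.
Lemma~\ref{lem:rounding} avoids that reduction.

\begin{theorem}\label{thm:lottery}
For every $\eps>0$ and all sufficiently large $n$, every instance admits
\begin{enumerate}
\item an equal-marginal lottery over $1$-out-of-$\lceil(1+\eps)n\rceil$ MMS allocations, and
\item an equal-marginal lottery in which a uniformly random set of $\lfloor n/(1+\eps)\rfloor$ agents receive their exact shares $\MMS_i^n(M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For~(a), we may assume $\eps\le1$ and use the notation of Section~\ref{sec:main}.
Let $\mathcal X$ be the set of $1$-out-of-$d$ MMS allocations, not necessarily complete.
We first show that, for any nonnegative additive functions $w_1,\ldots,w_n$ on $M$, some $\bX\in\mathcal X$ satisfies
\begin{equation}\label{eq:weights}
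\sum_iw_i(X_i)\le\sum_iW_i,\qquad\text{where }W_i=w_i(M)/n.
\end{equation}
By~\eqref{eq:spread}, the profile $(D_i)$ is balanced and $\E_{A\sim D_i}[w_i(M(A))]\le(1-\delta)^2W_i$.
Let $\cG_i$ consist of the acceptable configurations $A$ with $w_i(M(A))\le W_i$.
It has probability at least $\delta$ under $D_i$, by Markov's inequality if $W_i>0$ and trivially otherwise.
Apply Lemma~\ref{lem:rounding} with $Q_i=D_i$ and $\gamma=\delta\rho/(2k)\le\delta$.

Call agent $i$ \emph{unlucky} if $\Pr[i\notin N']>\delta$.
There are at most $\gamma n/\delta$ unlucky agents.
In each outcome, give $M(A_i)$ to every $i\in N'$ who is not unlucky.
At most $\gamma n+\gamma n/\delta\le\rho n/k$ agents remain.
By Lemma~\ref{lem:rounding}(b), we can give them, one after another, disjoint configurations in $R$ from their families $\cG_i$.
The result belongs to $\mathcal X$.
An unlucky agent always has $w_i(X_i)\le W_i$, and every other agent has
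\[
\E[w_i(X_i)]\le(1+\gamma)(1-\delta)^2W_i+\delta W_i\le W_i.
\]
Hence some outcome satisfies~\eqref{eq:weights}.

Consider the $n\times m$ matrices that are entrywise at least the marginal matrix of some lottery over $\mathcal X$.
They form a closed convex set, and any linear functional bounded below on it has nonnegative coefficients.
By~\eqref{eq:weights}, no hyperplane strictly separates this set from the matrix with all entries $1/n$.
Thus some lottery over $\mathcal X$ has marginals $p_{ig}\le1/n$.
It leaves good $g$ unallocated with probability $u_g=\sum_i(1/n-p_{ig})$.
Whenever this happens, give $g$ to agent $i$ with probability $(1/n-p_{ig})/u_g$.
The resulting lottery proves~(a).

For~(b), choose $n'=\lfloor n/(1+\eps)\rfloor$ agents uniformly and apply~(a) to them.
They receive their exact shares because $\lceil(1+\eps)n'\rceil\le n$, and every marginal equals $(n'/n)\cdot(1/n')=1/n$.
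\end{proof}

\section*{Declaration for the Use of AI}
This paper, including its proofs, was written by an AI system. It has not been refereed or formally verified.

\appendix
\section{Missing Proofs from Section 3}

\subsection{Proof of Lemma~\ref{lem:cells}}\label{app:cells}

Add zero-valued dummy goods so that $m\ge Kd$; they are deleted from the cells at the end.
Place each good independently in one of $K^3d$ cells, chosen uniformly.

Fix an agent $i$.
Let $H$ be her $Kd$ most valuable goods, let $V=M\setminus H$, and let $\kappa=\min_{g\in H}v_i(g)$.
Every good in $V$ is worth at most $\kappa$ to her.
A cell is \emph{occupied} if it contains a good of $H$, and \emph{free} otherwise.
The \emph{leader} of an occupied cell is its first good of $H$ in a fixed order.

\paragraph{Step 1: Two Properties of the Partition.}
We show that the following hold with probability $1-e^{-\Omega(n)}$.
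\begin{enumerate}[label=(\roman*)]
\item At most $2d/K$ goods of $H$ are not leaders.
\item For every set $J$ of at most $d$ cells, the goods of $V$ that lie in occupied cells or in $J$ are worth at most $\delta v_i(V)+(2+3\ln K)d\kappa$.
\end{enumerate}
Conditional on the earlier goods, each good of $H$ fails to be a leader with probability at most $K^{-2}$.
The number of such goods is therefore dominated by a binomial variable of mean $d/K$.
By the Chernoff bound, (i) fails with probability at most $e^{-d/(3K)}$.

Property~(ii) is trivial if $\kappa=0$.
Otherwise, condition on the cells of the goods in $H$, and fix $J$ with $|J|=d$.
Each good of $V$ lands in an occupied cell or in $J$ independently, with probability at most $(K+1)/K^3\le\delta/2$.
Let $Z$ be the total value of these goods.
Since $e^x-1\le2x$ on $[0,1]$, we have $\E[e^{Z/\kappa}]\le e^{\delta v_i(V)/\kappa}$.
Hence $Z$ exceeds the bound in~(ii) with probability at most $e^{-(2+3\ln K)d}$.
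There are at most $(eK^3)^d$ choices of $J$, so (ii) fails with probability at most $e^{-d}$.

By a union bound, some partition satisfies (i) and~(ii) for all agents.
We fix it and continue with agent $i$.

\paragraph{Step 2: Dissolving Bundles.}
Take a partition $(P_1,\ldots,P_d)$ of $M$ into acceptable bundles.
Let $\ell_t$ be the number of leaders in $P_t$, and give $P_t$ the score $v_i(P_t\cap V)+\kappa\ell_t$.
By~(i), the scores sum to at least $v_i(V)+\kappa Kd/2$.
We \emph{dissolve} the $\lceil\delta d\rceil$ bundles of highest score, and let $I$ be their index set.
The choice of $K$ gives
\begin{equation}\label{eq:dissolve}
\sum_{t\in I}\bigl(v_i(P_t\cap V)+\kappa\ell_t\bigr)\ge\delta v_i(V)+(3+3\ln K)d\kappa.
\end{equation}
We \emph{keep} each other bundle whose goods in $H$ are all leaders.
At least $(1-\delta-2/K)d-1$ bundles are kept.

\paragraph{Step 3: Filling the Kept Bundles.}
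Each kept bundle $P_t$ first receives the cells of its leaders, which are worth at least $v_i(P_t\cap H)$.
The free cells and the cells whose leaders lie in dissolved bundles are called \emph{fillers}.
The \emph{credit} of a free cell is its value, and the credit of any other filler is $\kappa$.
Thus no filler has credit above its value.
We process the kept bundles in turn, giving $P_t$ unused fillers until their credit reaches $v_i(P_t\cap V)$.

Suppose that the fillers run out while some bundle is still short.
Take back the last filler, if any, from each finished bundle.
The other fillers then have total credit strictly below $\sum_{t\notin I}v_i(P_t\cap V)$.
On the other hand, at most $d$ fillers were taken back.
By~(ii) and~\eqref{eq:dissolve}, the others have credit at least
\[
\bigl(v_i(V)-\delta v_i(V)-(2+3\ln K)d\kappa\bigr)+\kappa\Bigl(\sum_{t\in I}\ell_t-d\Bigr)
\ge v_i(V)-\sum_{t\in I}v_i(P_t\cap V)=\sum_{t\notin I}v_i(P_t\cap V),
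\]
a contradiction.
So the kept bundles receive pairwise disjoint sets of cells with acceptable unions.
At most $K^3d/k=d/K$ of these sets have more than $k$ cells, and dropping them proves the lemma.
\qed

\subsection{Proof of Lemma~\ref{lem:rounding}}\label{app:rounding}

We first construct a random bipartite matching whose distant parts are independent.
We then use it to assign the cells that individual agents use with large probability.

\subsubsection{Repeated Halving}

\begin{lemma}\label{lem:halving}
For every $\alpha\in(0,1)$ and $r=2^\ell$ with $\ell\ge1$, there is an integer $\lambda$ with the following property.
Every bipartite multigraph of maximum degree at most $r$ has a random matching that contains each edge with probability between $(1-\alpha)/r$ and $1/r$.
The matching is generated from independent random seeds, one per vertex, and the matching edge at a vertex $u$, if any, is determined by the seeds within distance $\lambda$ of $u$.
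\end{lemma}
\begin{proof}
Let $\theta=\alpha/(2\ell)$, choose an integer $s$ with $2(1-\theta)^s\le\theta$, and fix an order of the edges.
We perform the following round $\ell$ times.

At each vertex, pair the surviving incident edges consecutively in this order, leaving at most one unpaired.
Each edge has at most one partner on each side of the graph.
The partner relation therefore arranges the edges into alternating paths and even cycles, where cycles of length two are allowed.
Delete each edge independently with probability $\theta$, and then delete every remaining piece with more than $2s$ edges.
Color each remaining piece red and blue so that partners differ and its first edge is red.
Keep one color, chosen by a fair coin attached to that first edge.

Two partners never both survive.
Thus a degree bound of $2^j$ becomes $2^{j-1}$, and $\ell$ rounds leave a matching.
An edge lies in a piece with more than $2s$ edges only if the $s$ edges following it in one of the two directions all escape the random deletion.
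This has probability at most $2(1-\theta)^s\le\theta$.
Hence, conditional on the earlier rounds, each current edge survives a round with probability between $(1-2\theta)/2$ and $1/2$.
The claimed bounds follow from $(1-2\theta)^\ell\ge1-\alpha$.

Store all coins of an edge in the seed of one endpoint.
In each round, the fate of an edge depends only on the current edges and coins within distance $2s+2$ of it.
After $\ell$ rounds, the range of dependence is bounded in terms of $\ell$ and $s$ alone.
\end{proof}

\subsubsection{Selecting the Configurations}

Set $\alpha=\gamma^2/32$, and take $\eta$ from Lemma~\ref{lem:nibble}.
A \emph{request} is a pair $e=(i,A)$ of positive \emph{weight} $x_e=Q_i(A)$.
The total weight is $n$.
Write $x(i,c)=\Pr_{A\sim Q_i}[c\in A]$.

\paragraph{Step 1: Heavy and Light Cells.}
Given $\tau\in(0,1]$, let $r$ be the least power of two with $r\ge(k/\tau+1)/\alpha$.
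Take $\lambda$ from Lemma~\ref{lem:halving}, and define
\begin{equation}\label{eq:constants}
G=r^{2\lambda+1},\qquad
\Lambda=r\Bigl(\frac2\delta\Bigr)^k,\qquad
\tau'=\min\Bigl\{\frac\tau2,\ \frac\eta\Lambda,\ \frac{\alpha^3}{(k+1)^2\Lambda^3G}\Bigr\}.
\end{equation}
Starting from $\tau=1$ and iterating the map $\tau\mapsto\tau'$, we obtain $\lceil k/\alpha\rceil$ disjoint intervals $[\tau',\tau)$.
Since $\sum_{i,c}x(i,c)\le kn$, the values $x(i,c)$ lying in one of these intervals sum to at most $\alpha n$.
Fix that interval and its constants.
They come from a finite list that depends only on $\eps$ and $\gamma$, so we may assume that $\sigma\le\tau'$.

A cell $c$ is \emph{heavy} for $i$ if $x(i,c)\ge\tau$, and \emph{light} for $i$ if $x(i,c)<\tau'$.
Each agent has at most $k/\tau$ heavy cells.
Discard the requests containing a cell that is neither heavy nor light for their agent; their weight is at most $\alpha n$.
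Also discard those containing two heavy cells; by balancedness, their weight is at most $n(k/\tau)^2\sigma=o(n)$.

The \emph{anchor} of a remaining request $(i,A)$ is its heavy cell if it has one, and otherwise a dummy vertex private to $i$.
Let $y(i,a)$ be the total weight of the remaining requests of $i$ with anchor $a$.
These numbers stay fixed from now on, and $\sum_{i,a}y(i,a)\ge(1-\alpha-o(1))n$.

\paragraph{Step 2: Matching the Anchors.}
Form a bipartite multigraph with the agents on one side, the cells and dummy vertices on the other, and $\lfloor r\,y(i,a)\rfloor$ edges between $i$ and $a$.
Its maximum degree is at most $r$.
Draw a matching from Lemma~\ref{lem:halving}, and let $\pi(i,a)$ be the probability that $i$ is matched to $a$.
Then
\[
(1-\alpha)\bigl(y(i,a)-1/r\bigr)\le\pi(i,a)\le y(i,a).
\]
Each agent has at most $k/\tau+1\le\alpha r$ anchors, so $\sum_{i,a}\pi(i,a)\ge(1-3\alpha-o(1))n$.

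A cell $c$ is matched with probability $h(c)\le\sum_iy(i,c)\le1-\delta$.
If it is unmatched, put it in $R$ with probability $\delta/(2-2h(c))$, using a new coin in its own seed, and otherwise call it \emph{open}.
Thus $c\in R$ with probability $\delta/2$, and $c$ is open with probability
\[
\omega(c)=1-h(c)-\delta/2\ge\delta/2.
\]
By balancedness, the remaining requests that contain $c$ as a light cell have total weight at most
\begin{equation}\label{eq:light}
1-\delta-\sum_iy(i,c)\le\omega(c).
\end{equation}

The \emph{state} of an agent is the vertex matched to her, if any.
The state of a cell records whether it is matched, open, or in $R$.
Two vertices are \emph{near} if their distance in the multigraph is at most $2\lambda$.
Each vertex is near at most $G$ vertices, including itself.
If no vertex of one set is near a vertex of another, the states of the two sets depend on disjoint collections of seeds.

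\paragraph{Step 3: Reweighting the Requests.}
For a request $e=(i,A)$ with anchor $a$, let $U_e=\{i\}\cup(A\setminus\{a\})$.
For distinct vertices $u$ and $u'$, we have
\begin{equation}\label{eq:pairs}
\sum_{e:\,u,u'\in U_e}x_e\le\tau'.
\end{equation}
Indeed, the sum is zero for two agents and at most $\sigma$ for two cells.
For an agent and a cell, it is nonzero only if the cell is light for that agent.

Discard the requests for which $U_e$ contains two distinct near vertices.
Their weight is at most $nG\tau'+|\cC|G\sigma\le(\alpha+o(1))n$, because $|\cC|=O(n)$.
Also discard the requests with $y(i,a)<1/r$; for these, $\pi(i,a)=0$.
For each request still remaining, define
\[
z_e=x_e\cdot\frac{\mathbf 1(i\text{ is matched to }a)}{y(i,a)}\cdot\prod_{c\in A\setminus\{a\}}\frac{\mathbf 1(c\text{ is open})}{\omega(c)}.
\]
Then $0\le z_e\le\Lambda x_e$.
The states in $U_e$ are mutually independent, so
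\begin{equation}\label{eq:mean}
\E[z_e]=x_e\cdot\frac{\pi(i,a)}{y(i,a)}\le x_e
\qquad\text{and}\qquad
\sum_e\E[z_e]\ge(1-4\alpha-o(1))n.
\end{equation}

\paragraph{Step 4: Removing Overloaded Vertices.}
For $u\in N\cup\cC$, let $x(u)$ and $z(u)$ be the sums of $x_e$ and $z_e$ over the remaining requests with $u\in U_e$.
We have $x(u)\le1$ and $\sum_ux(u)\le(k+1)n$.

Condition on the state of $u$.
No other vertex of these requests' sets $U_e$ is near $u$, so the joint distribution of their states is unchanged.
If $u$ is an agent matched to $a$, only her requests with anchor $a$ contribute, and the conditional mean of $z(u)$ is at most $y(u,a)/y(u,a)=1$.
If $u$ is an open cell, the conditional mean is at most $x(u)/\omega(u)\le1$ by~\eqref{eq:light}.
In every other state, $z(u)=0$.

Two terms $z_e$ and $z_{e'}$ of $z(u)$ are conditionally independent unless some $u'\in U_{e'}\setminus\{u\}$ is near a vertex of $U_e\setminus\{u\}$.
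For a fixed $e$, there are at most $kG$ choices of $u'$.
By~\eqref{eq:pairs}, the corresponding requests $e'$ have total weight at most $kG\tau'$.
Each covariance is at most $\Lambda^2x_ex_{e'}$, so the conditional variance of $z(u)$ is at most $\Lambda^2kG\tau'$.
Chebyshev's inequality gives
\[
\Pr[z(u)>1+\alpha]\le\Lambda^2kG\tau'/\alpha^2.
\]
Delete every request $e$ for which some $u\in U_e$ has $z(u)>1+\alpha$.
Since $z(u)\le\Lambda x(u)$ always holds, the expected sum of the deleted values $z_e$ is at most
\[
(k+1)n\cdot\Lambda\cdot\Lambda^2kG\tau'/\alpha^2\le\alpha n,
\]
where we use~\eqref{eq:constants}.

\paragraph{Step 5: Assigning the Light Cells.}
Give each undeleted set $U_e$ the weight $z_e/(1+\alpha)$.
The total weight is at most $1$ on every vertex and, by~\eqref{eq:pairs}, at most $\Lambda\tau'\le\eta$ on every pair.
Conditional on the seeds, draw a hypergraph matching from Lemma~\ref{lem:nibble}.
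For each selected request $(i,A)$, put $i$ in $N'$ and set $A_i=A$.

Selected requests have distinct agents and disjoint sets of light cells.
They also have $z_e>0$, so their light cells are open and their anchors are matched to their own agents.
Hence the configurations $A_i$ are pairwise disjoint and avoid $R$.
By~\eqref{eq:mean}, each request $e$ is selected with probability at most $x_e$, and
\[
\E\bigl[|N'|\bigr]\ge\frac{1-\alpha}{1+\alpha}\,(1-5\alpha-o(1))n\ge(1-8\alpha)n.
\]
Markov's inequality now gives $\Pr[|N\setminus N'|>\gamma n]\le8\alpha/\gamma=\gamma/4$.

\paragraph{Step 6: Checking the Reserve.}
Fix an agent $i$.
If $\varnothing\in\cG_i$, property~(b) of the lemma holds for her trivially, so assume otherwise.
By~\eqref{eq:spread}, a configuration drawn from $D_i$ contains two distinct near cells with probability at most $|\cC|G\sigma/n=o(1)$.
The members of $\cG_i$ without such a pair therefore have probability at least $\delta/4$.

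Take a maximal pairwise disjoint family of these members; it does not depend on the seeds.
Each of these members meets the union of the family, and each cell has probability at most $1/n$ under $D_i$.
Hence the union has at least $\delta n/4$ cells, and the family has at least $\delta n/(4k)$ configurations.
Each of them is contained in $R$ with probability at least $(\delta/2)^k$.
The number contained in $R$ thus has mean at least $2\rho n$.

This number is a function of $O(n)$ independent seeds.
Changing one seed changes the states of at most $G$ cells, and so changes the number by at most $G$.
By the bounded differences inequality, the number is at least $\rho n$ with probability $1-e^{-\Omega(n)}$.
In that case, no set of fewer than $\rho n$ cells meets all of these disjoint configurations.
A union bound shows that~(b) holds for all agents with probability $1-o(1)$.

Finally, condition on the event that~(b) holds and $|N\setminus N'|\le\gamma n$.
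It has probability at least $1-\gamma/2$, so conditioning multiplies each probability by at most $1/(1-\gamma/2)\le1+\gamma$.
The resulting lottery satisfies (a), (b), and~(c).
\qed

\end{document}
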